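# The Left and Right Singular Hochschild Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Wang's left and right singular Hochschild cochain complexes of any algebra over a field are isomorphic in the homotopy category of $B_\infty$ algebras. The two complexes are compared through commuting actions, of swiss cheese type, on one dg algebra. The actions exist because this dg algebra lies in a category freely generated by linear maps and two natural isomorphisms. We also answer a question of Keller: over every imperfect field there is a finite dimensional algebra whose singular Hochschild cohomology is not the Hochschild cohomology of any dg category.

## 1 Introduction

In [1] Buchweitz introduced the singularity category of an algebra. The graded endomorphisms of an algebra $A$ in the singularity category of bimodules form its singular Hochschild cohomology $HH^*_{sg}(A)$. In [13] Wang proved Deligne's conjecture for this cohomology, by building a complex which computes it and carries a cup product and braces. His complex is a colimit, formed by adding tensor factors on one side of a cochain, and either side may be used. So there are two brace algebras, $C_L(A)$ and $C_R(A)$. Chen–Li–Wang [2] showed that they induce the same Gerstenhaber structure on $HH^*_{sg}(A)$. They left open whether the two are isomorphic in the homotopy category $\mathrm{Ho}(B_\infty)$ of $B_\infty$ algebras. In other words, does $A$ have one singular Hochschild complex or two?

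Each complex is tied to modules on one side. Keller [9] identified $HH^*_{sg}(A)$ with the Hochschild cohomology of the dg singularity category under a smoothness hypothesis, and conjectured a lift to $\mathrm{Ho}(B_\infty)$. The conjecture was verified for radical square zero quiver algebras and gentle algebras in [2], and for all split finite dimensional algebras by Xi–Zhang [14]. These results match one complex with the singularity category of left modules and the other with that of right modules. If $A$ is also Gorenstein, the two categories are dual and a comparison follows. In general no such duality is available. We show here that $C_L(A)$ and $C_R(A)$ are isomorphic in $\mathrm{Ho}(B_\infty)$ for every algebra over a field.

One might hope to reach all algebras by finding a better dg category. Indeed, Keller asks in [9, section 1] whether $HH^*_{sg}(A)$ is always the Hochschild cohomology of *some* dg category. We show that it is not. For finite dimensional algebras the answer is yes exactly when the ground field is perfect.

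Our use of actions is suggested by Thomas's proof [12] of Kontsevich's swiss cheese conjecture [10]. There an $E_d$ algebra is studied through its actions on $E_{d-1}$ algebras, and a freeness theorem reduces the construction of an action to data in degrees 0 and 1. We use the first of these ideas, though not the theorem of [12] itself. We let both of Wang's complexes act on one dg algebra $T$. A freeness lemma reduces each action to its value on a single morphism $\theta$, and the operation with one full disk detects the equivalence.

The situation one dimension lower shows what to expect. Let $M$ be a $B$–$\bar B$ bimodule with an element $e$ such that $b\mapsto be$ and $\bar b\mapsto e\bar b$ are bijections. The pairs $(b,\bar b)$ with $be=e\bar b$ form an algebra which projects isomorphically onto both $B$ and $\bar B$. We prove the analog when $B$ and $\bar B$ are brace algebras and $M$ is a dg algebra.

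This gluing argument is modeled on Keller's triangular matrix argument [8]. Variants appear in Lowen–Van den Bergh [11] and in [2], where it is used to compare the singular complexes of two different algebras. The category in section 3 is a two-sided form of the singular Yoneda category of Chen–Wang [3], who also explain its relation to Leavitt algebras. The algebra in section 7 is an example of X.-W. Chen recorded in [9], and the cocycle used there comes from Getzler [6].

### 1.1 Outline of the paper

In section 2 we define brace algebras and their actions and state our results. In section 3 we obtain Wang's complex from a freely generated category. Section 4 proves the gluing theorem for two commuting actions, and section 5 constructs the actions. In section 6 we show that the gluing theorem applies, which finishes the proof of the main theorem. Section 7, which is independent of sections 3–6, answers Keller's question.

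## 2 Brace algebras and their actions

We describe brace algebras through twisting cochains, so that the Koszul rule accounts for nearly all signs. We then define actions and state the main theorem.

### 2.1 Brace algebras

**2.1.1 Notation.** Everything is linear over a field $k$ and cohomologically graded. The suspension $s$ has degree $-1$. A *coalgebra* is a conilpotent dg coalgebra $C$ with counit $\varepsilon$ and coaugmentation $1\in C$. Its opposite is $C^{cop}$. We reorder tensor products of coalgebras without comment.

For a dg algebra $T$, let $T^C=\mathrm{Hom}(C,T)$ be the convolution dg algebra. Using counits we regard $T$ as part of $T^C$, and $T^C$ and $T^{C'}$ as parts of $T^{C\otimes C'}=(T^{C'})^C$. A linear map $T\to T^{C'}$ extends by postcomposition to a map $T^C\to T^{C\otimes C'}$, which keeps its name. This extension preserves chain maps and algebra homomorphisms. We use the same notation for graded categories.

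**2.1.2 Definition.** For a dg algebra $B$, let $\mathrm{Tw}(C,B)$ be the set of $y\in B^C$ of degree 1 with $y(1)=0$ and $dy+yy=0$. This functor of $C$ is represented by the bar construction $T^c(sB)$.

**2.1.3 Definition.** A *brace algebra* is a dg algebra $B$ with degree zero linear maps $\rho_y\colon B\to B^C$ for $y\in\mathrm{Tw}(C,B)$, natural in $C$, such that
$$y*y'=y'+\rho_{y'}(y)\tag{1}$$
defines an associative product $\mathrm{Tw}(C,B)\times\mathrm{Tw}(C',B)\to\mathrm{Tw}(C\otimes C',B)$ with unit $0\in\mathrm{Tw}(k,B)$. A *strict morphism* is a map of dg algebras which preserves $*$.

By the Yoneda lemma, $*$ makes $T^c(sB)$ a dg bialgebra. Thus $B$ is a $B_\infty$ algebra in the sense of Getzler–Jones [7, section 5.2]. For the universal $y$ we recover the braces as $x\{x_1,\dots,x_n\}=\rho_y(x)(sx_1\otimes\cdots\otimes sx_n)$. Strict quasi-isomorphisms are invertible in $\mathrm{Ho}(B_\infty)$.

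**2.1.4 Definition.** The map $z\mapsto -z$ is a bijection $\mathrm{Tw}(C^{cop},B)\to\mathrm{Tw}(C,B^{op})$. Transporting $*$ along it makes $B^{op}$ a brace algebra, the *transpose* $B^{tr}$. Its bialgebra is $T^c(sB)^{cop}$.

### 2.2 Actions

**2.2.1 Definition.** Let $B$ be a brace algebra and $(T,D)$ a unital dg algebra. An *action* of $B$ on $T$ consists of a dg algebra map $o\colon B\to T$, called the *orbit map*, and unital homomorphisms of graded algebras $\rho_y\colon T\to T^C$ for $y\in\mathrm{Tw}(C,B)$. These must be natural in $C$, with $\rho_0=\mathrm{id}$, and satisfy

- (A1) $\rho_{y'}\rho_y=\rho_{y*y'}$;
- (A2) $\rho_y\,o=o\,\rho_y$;
- (A3) $D\rho_y(f)+[o(y),\rho_y(f)]=\rho_y(Df)$ for $f\in T$.

In the pictures of [12], $o$ is the operation with one full disk and no half-disk, while $\rho$ collects the operations with one half-disk.

**2.2.2 Definition.** Actions $(o,\rho)$ of $B$ and $(\bar o,\bar\rho)$ of $\bar B$ on $T$ *commute* if

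- (C1) $\rho_y\bar\rho_z=\bar\rho_z\rho_y$;
- (C2) each $\rho_y$ fixes $\bar o(\bar B)$ pointwise, and each $\bar\rho_z$ fixes $o(B)$ pointwise;
- (C3) $[o(B),\bar o(\bar B)]=0$.

### 2.3 Statement of main theorem

Let $A$ be a unital algebra and $A^e=A\otimes A^{op}$. Following [9, section 2], let $\widehat{\mathrm{Sg}}(A^e)$ be the bounded derived category of all bimodules modulo the bounded complexes of projectives. Then $HH^*_{sg}(A)$ is the graded endomorphism algebra of $A$ in this category. When $A^e$ is noetherian this agrees with the usual definition. The brace algebras $C_R(A)$ and $C_L(A)$ are recalled in definition 3.3.6.

**Theorem (Informal statement).** *The singular Hochschild complex of an algebra, with all of its higher structure, does not depend on the side used to build it.*

**2.3.1 Theorem (Precise version).** *For every algebra $A$ over a field there is a brace algebra $G$ with strict surjective quasi-isomorphisms*
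$$C_R(A)\longleftarrow G\longrightarrow C_L(A).$$
*The induced isomorphism on cohomology is the identity of $HH^*_{sg}(A)$.*

Theorem 4.1.1 builds $G$ from two commuting actions. Proposition 5.1.3 supplies the actions, and theorem 6.1.2 shows that their orbit maps are quasi-isomorphisms. These are combined at the end of section 6.

Write $C^*(\mathcal C)$ for the Hochschild complex of a dg category, and $S(A)$ for the dg singularity category of finitely generated left modules. For finite dimensional $A$, linear duality identifies $S(A^{op})^{op}$ with the quotient of the bounded dg derived category of $A$ by the bounded complexes of *injectives*.

**2.3.2 Corollary.** *If $A$ is split finite dimensional, then $C^*(S(A))\cong C^*(S(A^{op})^{op})$ in $\mathrm{Ho}(B_\infty)$.*

*Proof.* For such $A$, Xi–Zhang [14, theorem 1.1] prove that $C_L(A^{op})\cong C^*(S(A))$ in $\mathrm{Ho}(B_\infty)$. Applying this to $A$ and $A^{op}$ gives
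$$C^*(S(A))\cong C_R(A)^{tr}\cong C_L(A)^{tr}\cong C^*(S(A^{op}))^{tr}.$$
Reversing the inputs of cochains identifies $C^*(\mathcal C)^{tr}$ with $C^*(\mathcal C^{op})$. ∎

Our second result answers Keller's question. As in [9], dg categories are linear over the ground field.

**2.3.3 Theorem.** *Let $K=k[t]/(f)$, where $f$ is monic and irreducible with $f'=0$. Then $HH^*_{sg}(K)$ is not isomorphic, as a graded $k$-algebra, to the Hochschild cohomology of any small dg category. Consequently, the singular Hochschild cohomology of every finite dimensional $k$-algebra is the Hochschild cohomology of a dg category if and only if $k$ is perfect.*

## 3 Singular Hochschild cochains from a free category

Wang's operations are usually given as sums over cacti. In this section we obtain them from a universal property, which will also produce the actions we need.

### 3.1 The category $\mathcal L$

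Fix nonzero vector spaces $V$ and $W$ placed in degree $-1$, and write $V^m$ for $V^{\otimes m}$. Let $\mathcal V$ be the graded category of graded vector spaces with finitely many nonzero components.

**3.1.1 Definition.** The graded category $\mathcal L$ has the same objects as $\mathcal V$. The space $\mathcal L(X,Y)$ is the quotient of
$$\bigoplus_{m,n,p,q\ge0}\mathrm{Hom}(V^m\otimes X\otimes W^n,\;V^p\otimes Y\otimes W^q)$$
by the relations $f\sim 1_V\otimes f$ and $f\sim f\otimes 1_W$. To compose two classes, choose representatives with matching middle exponents and compose the linear maps.

The classes with $m=n=p=q=0$ form a copy of $\mathcal V$, and we call them *constants*. The classes with $n=q=0$ span a subcategory $\mathcal L^\ell$. It does not depend on $W$, since $f\mapsto f\otimes1_W$ is injective. Likewise the classes with $m=p=0$ span a subcategory $\mathcal L^r$.

There are functors $\varphi\mapsto\varphi\otimes 1_X$ on $\mathcal L^\ell$ and $\psi\mapsto 1_X\otimes\psi$ on $\mathcal L^r$. We abbreviate these to $\varphi_X$ and $\psi_X$. For $\varphi\in\mathcal L^\ell(X,X')$ and $\psi\in\mathcal L^r(Y,Y')$ we have the interchange law
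$$(\varphi\otimes1_{Y'})(1_X\otimes\psi)=(-1)^{|\varphi||\psi|}(1_{X'}\otimes\psi)(\varphi\otimes1_Y).\tag{2}$$
Indeed, both sides are the class of the tensor product of two representatives. Note that constants may play either role in (2).

Let $\theta\in\mathcal L^\ell(k,V)$ be the class of $1_V$ with $(m,p)=(1,0)$. It has degree zero, and its inverse is the class of $1_V$ with $(m,p)=(0,1)$. Define $\bar\theta\in\mathcal L^r(k,W)$ in the same way. By (2), $\theta_X\colon X\to V\otimes X$ and $\bar\theta_X\colon X\to X\otimes W$ are natural for constants and commute with each other. The class of $f$ with exponents $m,n,p,q$ is
$$(\theta^p\bar\theta^q)^{-1}\circ f\circ\theta^m\bar\theta^n,\tag{3}$$
where $f$ is now a constant and the powers denote iterated composites.

**3.1.2 Lemma.** *Let $\iota\colon\mathcal V\to\mathcal D$ be a functor of graded categories. Let $\xi_X\colon\iota X\to\iota(V\otimes X)$ and $\bar\xi_X\colon\iota X\to\iota(X\otimes W)$ be natural isomorphisms of degree zero with $\xi_{X\otimes W}\bar\xi_X=\bar\xi_{V\otimes X}\xi_X$. Then $\iota$ extends uniquely to a functor $\mathcal L\to\mathcal D$ sending $\theta_X$ to $\xi_X$ and $\bar\theta_X$ to $\bar\xi_X$.*

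*Proof.* By (3) the class of $f$ must go to $(\xi^p\bar\xi^q)^{-1}\iota(f)\,\xi^m\bar\xi^n$. The order of the factors in each composite does not matter. Naturality gives $\xi^{-1}\iota(1_V\otimes f)\xi=\iota(f)$ and $\bar\xi^{-1}\iota(f\otimes1_W)\bar\xi=\iota(f)$, so the formula respects the relations. It respects composition because the middle factors cancel. ∎

We call the constants, the $\theta_X$ and the $\bar\theta_X$ the *generators* of $\mathcal L$. By (3), two functors agree if they agree on generators. The same holds for two derivations along a given functor.

### 3.2 The cup product and the differential

Let $A$ have product $\mu$ and unit $\eta$, and set $V=s(A/k)$. We assume $V\neq0$, since otherwise both of Wang's complexes vanish. Let $\pi\colon A\to V$ be the projection, of degree $-1$. Choose a section $\sigma$ of $\pi$, and define $e\colon A\to k$ by $1-\sigma\pi=\eta e$.

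**3.2.1 Definition.** Let $B=\mathcal L^\ell(k,A)$, with product $x\cup x'=\mu\,(x\otimes1_A)\,x'$.

By (2) this product is associative with unit $\eta$. Moreover, for $\gamma\in\mathcal L^\ell(k,k)$,
$$\eta\gamma\cup x=\gamma_A\,x,\qquad x\cup\eta\gamma=x\,\gamma.\tag{4}$$

Set $\tau=\sigma\theta\in B^1$ and $\omega=e(\tau\cup\tau)\in\mathcal L^\ell(k,k)$. There is a unique derivation $\partial$ of $\mathcal L$ of degree 1 which kills $\mathcal L^r$ and satisfies
$$\partial\theta_X=(\pi(\tau\cup\tau))_X.$$
To construct it, apply lemma 3.1.2 with $\mathcal D=k[\epsilon]/(\epsilon^2)\otimes\mathcal L$, where $|\epsilon|=-1$. Take $\xi=\theta+\epsilon\,\pi(\tau\cup\tau)$ and $\bar\xi=\bar\theta$. The hypotheses hold by (2). Checking on generators shows that $\partial$ preserves $\mathcal L^\ell$ and commutes there with $-\otimes1_X$. In particular it is a derivation of $\cup$.

**3.2.2 Lemma.** *We have $\partial\tau+\tau\cup\tau=\eta\omega$, and $\partial^2f=f\omega_X-\omega_Yf$ for $f\in\mathcal L(X,Y)$.*

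*Proof.* The first identity follows from $\partial\tau=-\sigma\pi(\tau\cup\tau)$. Both sides of the second are derivations, and by (2) they vanish on constants and on $\bar\theta_X$. Using the first identity and (4),
$$\partial^2\theta=-\pi(\partial\tau\cup\tau-\tau\cup\partial\tau)=-\pi(\omega_A\tau-\tau\omega)=\theta\omega-\omega_V\theta.$$
Tensoring with $1_X$ gives the identity for $\theta_X$. ∎

It follows from the lemma and (4) that $d=\partial+[\tau,-]$ squares to zero on $B$. So $B$ is a dg algebra.

### 3.3 The braces

**3.3.1 Definition.** Let $y\in B^C$ have degree 1, with $y(1)=0$. Let $\rho_y\colon\mathcal L\to\mathcal L^C$ be the functor which fixes $\mathcal L^r$ and satisfies
$$\rho_y(\theta_X)=(\theta+\pi y)_X.$$

This functor exists by lemma 3.1.2. Naturality and commutation with $\bar\theta$ follow from (2). The inverse of $\theta+\pi y$ is
$$\sum_{j\ge0}(-1)^j\,\theta^{-1}(\pi y\,\theta^{-1})^j,\tag{5}$$
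and this sum is finite on each element of $C$ by conilpotence. The functor $\rho_y$ is natural in $C$, preserves $\mathcal L^\ell$, and commutes there with $-\otimes1_X$. So it restricts to a homomorphism $B\to B^C$. Define $*$ by (1).

**3.3.2 Lemma.** *As functors on $\mathcal L$, $\rho_{y'}\rho_y=\rho_{y*y'}$.*

*Proof.* Both fix $\mathcal L^r$, and both send $\theta_X$ to $(\theta+\pi y'+\pi\rho_{y'}(y))_X$. ∎

We extend $\partial$ to $\mathcal L^C$ by $\partial F=\partial\circ F-(-1)^{|F|}F\circ d_C$. This is again a derivation.

**3.3.3 Proposition.** *Let $y\in\mathrm{Tw}(C,B)$ and $\gamma=ey$. Then $\tau+y-\rho_y(\tau)=\eta\gamma$, and for every $f\in\mathcal L(X,Y)$,*
$$\partial\rho_y(f)+\gamma_Y\,\rho_y(f)-(-1)^{|f|}\rho_y(f)\,\gamma_X=\rho_y(\partial f).\tag{6}$$

*Proof.* Put $v=\tau+y$, $\xi=\rho_y(\theta)=\pi v$ and $u=\rho_y(\tau)=\sigma\pi v$. Since $\sigma\pi\tau=\tau$, we have $v-u=\eta\gamma$. This is the first claim.

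Both sides of (6) are derivations along $\rho_y$. By (2) they vanish on constants and on $\bar\theta_X$. So it is enough to treat $f=\theta$.

Adding the equation $dy+y\cup y=0$ to the first identity of lemma 3.2.2 gives $\partial v+v\cup v=\eta\omega$. Since $\pi$ has odd degree and $\pi\eta=0$, we get $\partial\xi=\pi(v\cup v)$. On the other hand, $\rho_y(\partial\theta)=\pi(u\cup u)$. Now (4) and (2) give
$$\partial\xi-\rho_y(\partial\theta)=\pi(\gamma_Au+u\gamma+\eta\gamma\gamma)=-\gamma_V\,\xi+\xi\,\gamma.$$
This is (6) for $f=\theta$. ∎

**3.3.4 Corollary** (Wang). *The dg algebra $B$ is a brace algebra.*

*Proof.* For $y\in\mathrm{Tw}(C,B)$ and $x\in B$, proposition 3.3.3 and (4) give
$$d\rho_y(x)+[y,\rho_y(x)]-\rho_y(dx)=\partial\rho_y(x)+[\eta\gamma,\rho_y(x)]-\rho_y(\partial x)=0.$$
So $\rho_{y'}$ is a dg algebra map from $B^C$ to $B^{C\otimes C'}$ with the differential $d+[y',-]$. It therefore takes a twisting cochain $y$ to a solution of the twisted Maurer–Cartan equation. This says that $y*y'$ is a twisting cochain. Associativity follows from lemma 3.3.2, and $0$ is a unit. ∎

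**3.3.5 Remark.** Let us compare this with the definitions in [13] and [2]. As a graded space, $B$ is the colimit over $p$ of $\bigoplus_m\mathrm{Hom}(V^m,V^p\otimes A)$ along $f\mapsto1_V\otimes f$. We will see in the proof of theorem 6.1.2 that $d$ is the Hochschild differential with coefficients in noncommutative $p$-forms. The product of the classes of $f$ and $f'$ is the class of $(1\otimes\mu)(1\otimes f\otimes1_A)(1\otimes f')$, which is Wang's cup product.

For the braces, write $x=\theta^{-p}f\theta^m$. There is one $\theta$ for each input of $f$ and one $\theta^{-1}$ for each output in $V$. By (5), $x\{x_1,\dots,x_n\}$ is the sum over all ways of inserting $x_1,\dots,x_n$, in this order, by replacements
$$\theta\rightsquigarrow\pi x_i,\qquad\theta^{-1}\rightsquigarrow(-1)^j\,\theta^{-1}(\pi x_i)\,\theta^{-1}\cdots(\pi x_{i+j-1})\,\theta^{-1}.$$
Thus the last cochains are substituted into distinct inputs. The first ones are attached to outputs, with repetition allowed and a sign $-1$ for each. This is Wang's sum over cacti, up to the choice of sign conventions for suspensions.

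**3.3.6 Definition.** The *right singular Hochschild complex* is $C_R(A)=B$. The *left singular Hochschild complex* is its mirror image $C_L(A)=C_R(A^{op})^{tr}$.

Reversing tensor factors puts $C_L(A)$ in the form used in [13], as a colimit along $f\mapsto f\otimes 1$. See also [2, (1.1) and theorem 1.1].

## 4 The gluing theorem

Two commuting actions need not give a map from either brace algebra to the other. They do give a third brace algebra, the homotopy stabilizer of $1\in T$, which maps to both.

**4.1.1 Theorem.** *Suppose brace algebras $B$ and $\bar B$ have commuting actions on $T$. Then there is a brace algebra $G$ with strict surjections $B\leftarrow G\to\bar B^{tr}$. If both orbit maps are quasi-isomorphisms, then so are both surjections, and the induced isomorphism on cohomology is $H(\bar o)^{-1}H(o)$.*

We first define $G$ as a dg algebra. By (C3), $T$ is a dg $B$–$\bar B^{op}$ bimodule under
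$$x\cdot f=o(x)f,\qquad f\cdot\bar x=(-1)^{|\bar x||f|}\,\bar o(\bar x)f.$$
Let $\nu$ be a symbol of degree 1. Form the triangular matrix dg algebra $G_0=B\oplus\bar B^{op}\oplus\nu T$, and let $G$ be $G_0$ twisted by the Maurer–Cartan element $\nu1$. Its differential is
$$d(x,\bar x,\nu f)=\big(dx,\;d\bar x,\;-\nu(Df+o(x)-\bar o(\bar x))\big).\tag{7}$$
For the rest of this section we omit $o$ and $\bar o$ when they are applied to twisting cochains.

A coalgebra $C$ is a bicomodule over itself, hence a left comodule over $C\otimes C^{cop}$. Therefore $T^C$ is a left dg module over the convolution algebra
$$E(C)=T^{C\otimes C^{cop}}.$$
We denote this module structure by $\triangleright$. With Koszul signs,
$$(S\triangleright F)(c)=\sum\pm\, S(c_{(1)}\otimes c_{(3)})\,F(c_{(2)}).$$
Both $T^C$ and $T^{C^{cop}}$ are subalgebras of $E(C)$.

**4.1.2 Lemma.** *The set $\mathrm{Tw}(C,G)$ is naturally the set of triples $a=(y,z,g)$ of the following kind. We have $y\in\mathrm{Tw}(C,B)$ and $z\in\mathrm{Tw}(C^{cop},\bar B)$, and $g\in T^C$ has degree zero and satisfies $g(1)=1$ and*
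$$Dg+w\triangleright g=0,\qquad\text{where } w=y+z\in E(C).\tag{8}$$

*Proof.* Adding $\nu1$ to a twisting cochain of $G$ gives a Maurer–Cartan element $(y,-z,\nu g)$ of $G_0^C$ with value $\nu1$ at $1$, and conversely. The first two components of the Maurer–Cartan equation are the conditions on $y$ and $z$. The third is $-\nu(Dg+y\cdot g+g\cdot z)=0$. By the definition of the bimodule $T$, we have $y\cdot g=y\triangleright g$ and $g\cdot z=z\triangleright g$. ∎

For such a triple, define
$$P_a=\bar\rho_z\rho_y\colon T\to E(C),\qquad R_a(f)=P_a(f)\triangleright g\in T^C.$$
The map $P_a$ is a homomorphism of graded algebras. Applying (A3) twice and using (C2), we get
$$DP_a(f)+[w,P_a(f)]=P_a(Df).\tag{9}$$

**4.1.3 Lemma.** *Let $a'=(y',z',g')\in\mathrm{Tw}(C',G)$, let $F\in T^C$, and let $S\in E(C)$. Then in $T^{C\otimes C'}$,*
$$R_{a'}(DF)=DR_{a'}(F)+w'\triangleright R_{a'}(F),\tag{10}$$
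$$R_{a'}(S\triangleright F)=P_{a'}(S)\triangleright R_{a'}(F).\tag{11}$$

*Proof.* First let $C=k$. Then (11) holds because $P_{a'}$ is multiplicative and $\triangleright$ is a module structure. For (10), write $P=P_{a'}$. By (9) and (8),
$$D(P(F)\triangleright g')=\Big(P(DF)-w'P(F)+(-1)^{|F|}P(F)w'-(-1)^{|F|}P(F)w'\Big)\triangleright g',$$
which is (10). The general case follows by postcomposition. Here we use that $E(C\otimes C')=E(C')^{C\otimes C^{cop}}$, and that the comodule $C\otimes C'$ is the tensor product of the comodules $C$ and $C'$. ∎

*Proof of theorem 4.1.1.* For $a\in\mathrm{Tw}(C,G)$ and $a'\in\mathrm{Tw}(C',G)$ set
$$a*a'=(y*y',\;z*z',\;g''),\qquad g''=R_{a'}(g).$$
By (A2) and (C2), the element $w''=y*y'+z*z'$ of $E(C\otimes C')$ equals $w'+P_{a'}(w)$. Apply $R_{a'}$ to (8). By lemma 4.1.3 the result is
$$Dg''+w'\triangleright g''+P_{a'}(w)\triangleright g''=0.$$
Also $g''(1)=1$. So $a*a'$ lies in $\mathrm{Tw}(C\otimes C',G)$.

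By (A1) and (C1) we have $P_{a*a'}=P_{a'}P_a$. Hence (11) gives
$$R_{a'}R_a(f)=P_{a'}P_a(f)\triangleright R_{a'}(g)=R_{a*a'}(f).$$
This proves associativity in the third component, and it holds in the first two by assumption. The triple $(0,0,1)$ on $C=k$ is a unit, since its operator $R$ is the identity and $R_a(1)=g$. Finally, $g''-1=(g'-1)+R_{a'}(g-1)$. So $*$ has the form (1), with
$$\rho_{a'}(x,\bar x,\nu f)=(\rho_{y'}x,\;\bar\rho_{z'}\bar x,\;\nu R_{a'}f).$$
Thus $G$ is a brace algebra.

The projections to $B$ and $\bar B^{op}$ are dg algebra maps which preserve $*$. By (7), their kernels are the shifted cones of $\bar o$ and of $o$ respectively. Again by (7), a cocycle $(x,\bar x,\nu f)$ satisfies $[o(x)]=[\bar o(\bar x)]$. The last statement follows. ∎

## 5 The two actions

Let $A$ and $\Gamma$ be algebras, with $V=s(A/k)$ and $W=s(\Gamma/k)$ both nonzero. Reversing the order of the tensor factors in $V^m\otimes X\otimes W^n$ identifies $\mathcal L$ with the category built from $(W,V)$. This identification exchanges $\mathcal L^\ell$ and $\mathcal L^r$.

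We use it to transport the constructions of section 3 for the algebra $\Gamma^{op}$, and we mark the results with a bar. This gives the brace algebra $\bar B=C_R(\Gamma^{op})$, identified with $\mathcal L^r(k,\Gamma)$, together with $\bar\tau$, $\bar\omega$, $\bar\partial$ and $\bar\rho_z$. The derivation $\bar\partial$ kills $\mathcal L^\ell$, and $\bar\rho_z$ fixes $\mathcal L^\ell$. Checking on generators gives
$$[\partial,\bar\partial]=0,\qquad\rho_y\bar\partial=\bar\partial\rho_y,\qquad\rho_y\bar\rho_z=\bar\rho_z\rho_y.\tag{12}$$
In the middle identity $\bar\partial$ acts on values only.

Let $X\in\mathcal V$ be a graded $A$–$\Gamma$ bimodule with action maps $\lambda$ and $\bar\lambda$. Define
$$o_X(x)=\lambda\,(x\otimes1_X)\in\mathcal L^\ell(X,X),\qquad\bar o_X(\bar x)=\bar\lambda\,(1_X\otimes\bar x)\in\mathcal L^r(X,X).$$
By (2) and the bimodule axioms, $o_X$ and $\bar o_X$ are homomorphisms of graded algebras, and their images commute. Moreover $o_X$ commutes with $\partial$ and with $\rho_y$, and $o_X(\eta\gamma)=\gamma_X$. The mirror statements hold for $\bar o_X$.

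**5.1.1 Definition.** Put $\delta_X=o_X(\tau)+\bar o_X(\bar\tau)$. For bimodules $X,Y$ and $f\in\mathcal L(X,Y)$, set
$$Df=\partial f+\bar\partial f+\delta_Yf-(-1)^{|f|}f\delta_X.$$
Let $T(X)$ be $\mathcal L(X,X)$ equipped with $D$.

**5.1.2 Lemma.** *We have $D^2=0$.*

*Proof.* By lemma 3.2.2 and its mirror image, $(\partial+\bar\partial)\delta_X+\delta_X^2=\omega_X+\bar\omega_X$. Using (12) we obtain
$$D^2f=\partial^2f+\bar\partial^2f+(\omega_Y+\bar\omega_Y)f-f(\omega_X+\bar\omega_X).$$
This vanishes by the same lemma. ∎

**5.1.3 Proposition.** *The pairs $(o_X,\rho)$ and $(\bar o_X,\bar\rho)$ are commuting actions of $C_R(A)$ and $C_R(\Gamma^{op})$ on $T(X)$.*

*Proof.* By symmetry we treat the first action. The operators $\bar\partial$ and $[\bar o_X(\bar\tau),-]$ kill $o_X(B)$, so $o_X$ is a chain map. Axiom (A1) is lemma 3.3.2, and (A2) was noted above.

For (A3), observe that $\rho_y$ commutes with $\bar\partial$ and fixes $\bar o_X(\bar\tau)$. So the barred terms cancel, and the difference of the two sides of (A3) is
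$$\partial\rho_y(f)+\big[o_X(\tau+y-\rho_y\tau),\,\rho_y(f)\big]-\rho_y(\partial f).$$
By proposition 3.3.3 the first entry of the bracket is $\gamma_X$, and the whole expression is zero.

Condition (C1) is part of (12). Condition (C2) holds because $o_X$ lands in $\mathcal L^\ell$ and $\bar o_X$ lands in $\mathcal L^r$. Condition (C3) was noted above. ∎

## 6 The equivalence $C_R(A)\to T(A)$

We now take $\Gamma=A$ and show that the orbit maps for $X=A$ are quasi-isomorphisms. The idea is that $T(A)$ is obtained by taking syzygies on both sides, and that once all left syzygies have been taken, a right syzygy changes nothing.

Let $\mathcal Y(X,Y)\subset\mathcal L(X,Y)$ be spanned by the classes with $p=q=0$. Thus
$$\mathcal Y(X,Y)=\bigoplus_{m,n}\mathrm{Hom}(V^m\otimes X\otimes W^n,Y).$$
On this subspace $\partial$ and $\bar\partial$ multiply adjacent inputs, while $\delta_X$ and $\delta_Y$ act on $X$ and $Y$. So $\mathcal Y(X,Y)$ is the complex $\mathrm{Hom}_{A^e}(\mathrm{Bar}\otimes_AX\otimes_A\mathrm{Bar},Y)$, where $\mathrm{Bar}$ is the normalized bar resolution. It computes $\mathrm{Ext}^*_{A^e}(X,Y)$.

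For a bimodule $Y$, let $\Omega Y=V\otimes Y$. It has the right action of $Y$ and the left action
$$a\cdot(\pi b\otimes m)=\pi(ab)\otimes m-\pi a\otimes bm.$$
The map $\pi b\otimes m\mapsto b\otimes m-1\otimes bm$ gives an exact sequence of bimodules
$$0\to s^{-1}\Omega Y\to A\otimes Y\to Y\to0.\tag{13}$$
Let $\bar\Omega Y=Y\otimes W$ be the mirror image. The functors $\Omega$ and $\bar\Omega$ commute, and $\Omega^pA$ is Wang's bimodule of noncommutative $p$-forms.

**6.1.1 Lemma.** *The morphism $\theta_Y\in\mathcal Y(Y,\Omega Y)$ is closed. Up to sign, composition with it is the connecting homomorphism of* (13). *The mirror statements hold for $\bar\theta_Y$.*

*Proof.* Let $j\colon Y\to A\otimes Y$ be the constant $m\mapsto1\otimes m$. It is a section of (13) and is right $A$-linear. So $Dj$ is the cochain $\pi b\otimes m\mapsto b\otimes m-1\otimes bm$. This is $\theta_Y$ followed by the inclusion in (13), so $\theta_Y$ is closed. If $f$ is a cocycle with values in $Y$, then $jf$ lifts it and $D(jf)=(Dj)f$. ∎

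**6.1.2 Theorem.** *The maps $o_A\colon C_R(A)\to T(A)$ and $\bar o_A\colon C_R(A^{op})\to T(A)$ are quasi-isomorphisms.*

*Proof.* By symmetry we treat $o=o_A$. Write $\mathrm E(Y)=H^*\mathcal Y(A,Y)$. By (3) and lemma 6.1.1, the complex $T(A)$ is the colimit of the complexes $\mathcal Y(A,\Omega^p\bar\Omega^qA)$ along composition with $\theta$ and $\bar\theta$. Hence
$$H^*T(A)=\operatorname*{colim}_{p,q}\mathrm E(\Omega^p\bar\Omega^qA).$$

Let $F_pB\subset B$ be spanned by the classes of maps $V^m\to V^p\otimes A$. The map $x\mapsto\theta^po(x)$ identifies $F_pB$ with the cochains in $\mathcal Y(A,\Omega^pA)$ which have $n=0$ and are right $A$-linear. These form the subcomplex $\mathrm{Hom}_{A^e}(\mathrm{Bar},\Omega^pA)$. In particular $F_pB$ is the Hochschild complex with coefficients in $\Omega^pA$, as claimed in remark 3.3.5. The inclusion of this subcomplex is induced by a map of projective resolutions $\mathrm{Bar}\otimes_A\mathrm{Bar}\to\mathrm{Bar}$, so it is a quasi-isomorphism. Thus $H(o)$ is the natural map from the term $q=0$,
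$$\operatorname*{colim}_p\mathrm E(\Omega^pA)\longrightarrow\operatorname*{colim}_q\operatorname*{colim}_p\mathrm E(\Omega^p\bar\Omega^qA).$$
It remains to show that, for $Y=\bar\Omega^qA$, the map
$$\bar\theta\colon\operatorname*{colim}_p\mathrm E(\Omega^pY)\to\operatorname*{colim}_p\mathrm E(\Omega^p\bar\Omega Y)\tag{14}$$
is bijective.

The left module $Y=A\otimes W^q$ is free, so $Q=Y\otimes A$ is a projective bimodule. For a projective bimodule the sequence (13) splits and its middle term is projective. By induction, every $\Omega^pQ$ is projective, and $\theta\colon\mathrm E(\Omega^pQ)\to\mathrm E(\Omega^{p+1}Q)$ is zero.

The mirror image of (13) for $\Omega^pY$ gives an exact sequence
$$\mathrm E(\Omega^pQ)\to\mathrm E(\Omega^pY)\xrightarrow{\ \bar\theta\ }\mathrm E(\Omega^p\bar\Omega Y)\to\mathrm E(\Omega^pQ).$$
Its outer maps come from bimodule maps, so they commute with $\theta$ up to sign. Therefore $\theta$ kills the kernel of $\bar\theta$. Likewise $\theta$ sends all of $\mathrm E(\Omega^p\bar\Omega Y)$ into the image of $\bar\theta$ at stage $p+1$. So (14) is bijective. ∎

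*Proof of theorem 2.3.1.* Apply theorem 4.1.1 to the actions on $T(A)$ from proposition 5.1.3. Theorem 6.1.2 shows that the resulting maps from $G$ to $C_R(A)$ and to $C_R(A^{op})^{tr}=C_L(A)$ are quasi-isomorphisms.

Each $Y=\Omega^p\bar\Omega^qA$ is projective on both sides, by (13), its mirror image and induction. So $A\otimes Y$ and $Y\otimes A$ are projective bimodules, and $\theta_Y$ and $\bar\theta_Y$ are invertible in $\widehat{\mathrm{Sg}}(A^e)$. Sending $f\in\mathrm E(\Omega^p\bar\Omega^qA)$ to $(\theta^p\bar\theta^q)^{-1}f$ defines a map $H^*T(A)\to HH^*_{sg}(A)$. Its composites with $H(o)$ and $H(\bar o)$ are the standard identifications of the two cohomologies with $HH^*_{sg}(A)$; see [13, section 3] and [9, section 2.1]. Thus $H(\bar o)^{-1}H(o)$ is the identity of $HH^*_{sg}(A)$. ∎

## 7 Keller's question

This section proves theorem 2.3.3. The obstruction is the class which measures how a dg category varies along a derivation of the ground field. For an object $X$ of a dg category $\mathcal C$, let
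$$\chi_X\colon HH^*(\mathcal C)\to H^*\mathcal C(X,X)$$
be the unital algebra map which evaluates the arity zero part of a cochain at $X$.

**7.1.1 Lemma.** *Let $\mathcal C$ be a small dg category and $\mathfrak d$ a derivation of $k$. There is a class $\kappa\in HH^2(\mathcal C)$ with the following properties.*

1. *For every object $X$, $\chi_X(\kappa)=0$.*
2. *If $\kappa=0$, then $\mathfrak d$ extends to a derivation of the ring $HH^0(\mathcal C)$.*

*Proof.* Let $\mathfrak c$ be the space of Hochschild cochains of $\mathcal C$, shifted so that the braces have degree zero. We recall some facts from [7, section 5.2]. The braces, given by substitution, make $T^c(\mathfrak c)$ a graded bialgebra. The differential and composition of $\mathcal C$ form an element $m\in\mathfrak c$ of degree 1, with components in arities 1 and 2 only, and $m\{m\}=0$. The differential of $T^c(\mathfrak c)$ is the commutator $b=[m,-]$. Its components $b_1$ and $b_2$ are, up to sign, the Hochschild differential and the cup product.

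Choose homogeneous bases of the morphism spaces of $\mathcal C$, and let $\nabla$ apply $\mathfrak d$ to coordinates. Then $\nabla$ is additive and $\nabla(cf)=\mathfrak d(c)f+c\nabla f$ for $c\in k$. Operators with this property extend to tensor products by the Leibniz rule. They extend to linear maps by $\nabla\varphi=\nabla\circ\varphi-\varphi\circ\nabla$, which is again $k$-linear. In this way $\nabla$ acts on $\mathfrak c$, where it satisfies the Leibniz rule for substitution. So it acts on $T^c(\mathfrak c)$ compatibly with the product and the coproduct.

Applying $\nabla$ to $m\{m\}=0$ gives $[m,\nabla m]=0$. Let $\kappa$ be the class of $\nabla m$. This cocycle has no arity zero part, which proves (1).

Suppose $\nabla m=[m,\varphi]$, where $\varphi\in\mathfrak c$ has degree zero. Put $N=\nabla+[\varphi,-]$ on $T^c(\mathfrak c)$. This is a coderivation, because $\varphi$ is primitive. It commutes with $b$, because
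$$[N,b]=\big[\nabla m+[\varphi,m],\,-\big]=0.$$
The components of this equation on $\mathfrak c$ and on $\mathfrak c\otimes\mathfrak c$ are $N_1b_1=b_1N_1$ and
$$N_1b_2-b_2(N_1\otimes1+1\otimes N_1)=b_1N_2-N_2(b_1\otimes1+1\otimes b_1).$$
So $N_1$ induces a derivation of the ring $HH^0(\mathcal C)$. It satisfies $N_1(cx)=\mathfrak d(c)x+cN_1(x)$, and hence extends $\mathfrak d$. ∎

**7.1.2 Lemma.** *Let $K$ be as in theorem 2.3.3. Then $HH^0_{sg}(K)=K$, and every nonzero element of $HH^2_{sg}(K)$ is invertible. Moreover, some derivation of $k$ does not extend to $K$.*

*Proof.* Let $\alpha\in K$ be the class of $t$. Write $f=(t-\alpha)h$ in $K[t]$, so that $h(\alpha)=f'(\alpha)=0$. The algebra $K^e=K[t]/(f)$ is self-injective, so its singularity category is its stable module category [1].

The module $K=K^e/(t-\alpha)$ has a 2-periodic free resolution with maps $t-\alpha$ and $h$. This gives an invertible element $u\in HH^2_{sg}(K)$. An endomorphism of $K$ which factors through a projective factors through $K^e\to K$. Any map $K\to K^e$ lands in the ideal $(h)$, which maps to zero in $K$. Thus $HH^0_{sg}(K)=K$ and $HH^2_{sg}(K)=Ku$.

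Since $f'=0$, the field $k$ has positive characteristic $p$ and $f$ is a polynomial in $t^p$. As $f$ is irreducible, some coefficient $c$ of $f$ is not a $p$th power. Extending $c$ to a $p$-basis of $k$ gives a derivation $\mathfrak d$ with $\mathfrak d(c)=1$. Let $f^{\mathfrak d}$ be obtained by applying $\mathfrak d$ to the coefficients of $f$. It is nonzero and has smaller degree than $f$, so $f^{\mathfrak d}(\alpha)\ne0$. An extension of $\mathfrak d$ to $K$ would give
$$0=\mathfrak d(f(\alpha))=f^{\mathfrak d}(\alpha)+f'(\alpha)\,\mathfrak d(\alpha)=f^{\mathfrak d}(\alpha),$$
which is impossible. ∎

*Proof of theorem 2.3.3.* Suppose $HH^*(\mathcal C)\cong HH^*_{sg}(K)$ as graded $k$-algebras. Then $HH^*(\mathcal C)\neq0$, so $H^*\mathcal C(X,X)\ne0$ for some object $X$. Choose $\mathfrak d$ as in lemma 7.1.2, and let $\kappa$ be the class from lemma 7.1.1. Since $\chi_X$ is unital and $\chi_X(\kappa)=0$, the class $\kappa$ is not invertible. By lemma 7.1.2 it is therefore zero. Then $\mathfrak d$ extends to $HH^0(\mathcal C)\cong K$, a contradiction.

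If $k$ is imperfect of characteristic $p$, we may take $f=t^p-c$ with $c\notin k^p$. If $k$ is perfect, then the bounded dg derived category of every finite dimensional algebra is smooth, by Elagin–Lunts–Schnürer [4, theorem A]. Under this smoothness hypothesis Keller [9, theorem 1.1] identifies $HH^*_{sg}(A)$, as a graded algebra, with the Hochschild cohomology of the dg singularity category. ∎

**7.1.3 Remark.** The brace algebras $C_L(K)$ and $C_R(K)$ are equivalent by theorem 2.3.1, although neither is the Hochschild complex of a dg category. Both still have their homotopy G-algebra structure in the sense of [5]. We make no claim about Keller's question for infinite dimensional algebras over perfect fields.

## References

[1] R.-O. Buchweitz, *Maximal Cohen–Macaulay modules and Tate cohomology*, Math. Surveys Monogr. 262, Amer. Math. Soc. (2021).

[2] X.-W. Chen, H. Li, Z. Wang, *Leavitt path algebras, $B_\infty$-algebras and Keller's conjecture for singular Hochschild cohomology*, Mem. Amer. Math. Soc.; arXiv:2007.06895.

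[3] X.-W. Chen, Z. Wang, *The dg Leavitt algebra, singular Yoneda category and singularity category*, with an appendix by B. Keller and Y. Wang, Adv. Math. 440 (2024).

[4] A. Elagin, V. A. Lunts, O. M. Schnürer, *Smoothness of derived categories of algebras*, arXiv:1810.07626.

[5] M. Gerstenhaber, A. A. Voronov, *Homotopy G-algebras and moduli space operad*, Internat. Math. Res. Notices (1995), 141–153.

[6] E. Getzler, *Cartan homotopy formulas and the Gauss–Manin connection in cyclic homology*, Israel Math. Conf. Proc. 7 (1993), 65–78.

[7] E. Getzler, J. D. S. Jones, *Operads, homotopy algebra and iterated integrals for double loop spaces*, arXiv:hep-th/9403055.

[8] B. Keller, *Derived invariance of higher structures on the Hochschild complex*, preprint (2003).

[9] B. Keller, *Singular Hochschild cohomology via the singularity category*, C. R. Math. Acad. Sci. Paris 356 (2018). We cite the corrected version, arXiv:1809.05121.

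[10] M. Kontsevich, *Operads and motives in deformation quantization*, Lett. Math. Phys. 48 (1999), 35–72.

[11] W. Lowen, M. Van den Bergh, *The $B_\infty$-structure on the derived endomorphism algebra of the unit in a monoidal category*, arXiv:1907.06026.

[12] J. D. Thomas, *Kontsevich's Swiss cheese conjecture*, arXiv:1011.1635.

[13] Z. Wang, *Gerstenhaber algebra and Deligne's conjecture on Tate–Hochschild cohomology*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1801.07990.

[14] C. Xi, J. Zhang, *Keller's conjecture for split finite-dimensional algebras*, arXiv:2609.35363.
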